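\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}

\title{\bf Projective Functors on Simple Modules in Singular and Parabolic
Categories via Degenerate Affine Hecke Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\O{\mathcal O}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\A{\mathcal A}
\def\CC{\mathcal C}
\def\g{\mathfrak g}
\def\gl{\mathfrak{gl}}
\def\fsl{\mathfrak{sl}}
\def\o{\otimes}
\def\bi{\mathbf i}
\def\Hom{\mathrm{Hom}}
\def\End{\mathrm{End}}
\def\ch{\mathrm{ch}\,}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

Canonical bases enter the representation theory of $\gl_n$ as classes of
indecomposable projective functors. Bernstein, Frenkel and Khovanov
[BFK, Theorem 4] showed that on the singular blocks $\O_{k,n-k}$ each element
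of Lusztig's basis of $\dot U(\fsl_2)$ acts by zero or by an indecomposable
projective functor, and that every indecomposable projective functor between
these blocks arises exactly once. Their proof evaluates the functors on the
dominant Verma module and finds that the nonzero values are indecomposable and
pairwise non-isomorphic. We ask how far this remains true when the dominant
Verma module is replaced by an arbitrary simple module.

The question grew out of the parabolic half of [BFK]. It was conjectured there
that the functors attached to the diagram basis of the Temperley-Lieb algebra
are indecomposable on maximal parabolic categories. Stroppel [St] proved that
the nonzero ones are. Brundan and Stroppel [BS] showed that their nonzero
values on simple modules are already indecomposable. Kildetoft and Mazorchuk
extended Stroppel's theorem to all parabolic categories in type $A$, and
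proposed the \emph{indecomposability conjecture} [KiM, Conjecture 2]: in type
$A$, if $\theta$ is an indecomposable projective functor and $L$ is a simple
module in $\O$, then $\theta L$ is indecomposable or zero. This was proved for
$n\le 6$ by Coulembier, Mazorchuk and Zhang [CMZ] and for $n=7$ by Creedon and
Mazorchuk [CM]. Its relation to Kostant's problem is studied in [KMM] and
[KoM]. We prove the conjecture for a class of blocks containing all
$\O_{k,n-k}$, and we disprove it for every $n\ge 8$.

The main results are in Section~\ref{sing}. An integral block is labelled by a
multiset of $n$ integers, its entries. The blocks $\O_{k,n-k}$ have at most two
distinct entries. Theorem~\ref{three} treats, for all $n$, any simple module
$L$ in a block with at most \emph{three} distinct entries. It says that
Kostant's problem has a positive answer for $L$, and that the nonzero modules
$\theta L$ are indecomposable and pairwise non-isomorphic. Here $\theta$ runs
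over the indecomposable projective functors with arbitrary target.

The number three is optimal. For all $r,m\ge 2$, Theorem~\ref{main} gives a
simple $\gl_{2rm}$-module $L$, in a block with $2r$ distinct entries, and an
indecomposable projective functor $\theta$ such that
\begin{equation}\label{decomp}
\theta L\ \cong\ \bigoplus_{\lambda} Y_\lambda^{\oplus f^\lambda}.
\end{equation}
The sum is over the partitions $\lambda$ of $r$ with at most $m$ parts,
$f^\lambda$ is the number of standard tableaux of shape $\lambda$, and the
$Y_\lambda$ are indecomposable and pairwise non-isomorphic. For $r=m=2$ this
is a counterexample for $\gl_8$ with four distinct entries.

Section~\ref{reg} draws the consequences for regular blocks. Together with
[CMZ] and [CM], Theorem~\ref{main} shows that the indecomposability conjecture
holds exactly for $n\le 7$. As $n$ grows it fails for almost all simple
modules, and the number of summands can be exponential in $n$. The theorem of
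Brundan and Stroppel is also optimal: counterexamples occur in parabolic
categories whose Levi subalgebra has three diagonal blocks.

Both theorems rest on Section~\ref{prelim}, where we attach to $L$ a simple
module over a degenerate affine Hecke algebra which computes the endomorphisms
of translations of $L$. This construction is a variant of known ones, namely
the functor of Arakawa and Suzuki [AS], the duality of Brundan and Kleshchev
[BK], and the structure theory of categorical actions of Chuang and Rouquier
[CR], [Ro]. We prove the version we need. For the module (\ref{decomp}) the
endomorphism algebra turns out to be that of
$\C[y_1,\dots,y_r]/(y_1^m,\dots,y_r^m)$ over the ring of symmetric
polynomials. The decomposition comes from permuting the variables.

\section{Highest weight modules and Hecke algebras}\label{prelim}

\subsection{Projective functors}

\subsubsection{Notations}

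Let $\g=\gl_n(\C)$, $U=U(\g)$ and $V=\C^n$, and let $Z$ be the center of $U$.
Finite-dimensional $\g$-modules are taken to be rational $GL_n$-modules. For
$a\in\Z^n$ denote by $\Delta(a)$ the Verma module of highest weight
$(1-a_1,2-a_2,\dots,n-a_n)$, and by $L(a)$ its simple quotient. We call the
$a_j$ the \emph{entries}. Their multiset determines the block, and $\Delta(a)$
is dominant when $a$ is weakly increasing. Inside a sequence, $i^m$ stands for
$m$ copies of $i$. Up to a twist by a one-dimensional module, $\O_{k,n-k}$ is
the block of $L(1^k,2^{n-k})$.

Projective functors are the direct summands of the functors $W\o-$, with $W$
finite-dimensional. As in [BG], we let them act on all modules annihilated by
an ideal of finite codimension in $Z$. We use the following results of
[BG, Section 3].
\begin{itemize}
\item[(P1)] On a given block, a projective functor is a finite direct sum of
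indecomposable ones. It is determined up to isomorphism by the induced map of
Grothendieck groups, and this map commutes with the action of $S_n$ permuting
the classes $[\Delta(a)]$.
\item[(P2)] Let $\Delta$ be the dominant Verma module of the block. The
projective module $\theta\Delta$ determines $\theta$, and it is indecomposable
if and only if $\theta$ is. The restriction of $\theta$ to modules with the
central character of $\Delta$ has endomorphism algebra
$\End_\g(\theta\Delta)$.
\end{itemize}
We also use translation functors [Hu, Chapter 7]. A weakly increasing
relabelling $i\mapsto\bar i$ of the entries of a block gives a projective
functor sending $\Delta(a)$ to $\Delta(\bar a)$. It sends $L(a)$ to
$L(\bar a)$ if the entries in each fiber of the relabelling occur in $a$ in
weakly decreasing order, and to zero otherwise. It is an equivalence if the
relabelling is injective.

\subsubsection{Natural maps and Kostant's problem}

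Call a homomorphism $\theta Y\to\theta'Y$ \emph{natural} if it is the value at
$Y$ of a morphism of functors $\theta\to\theta'$. The natural maps
$W\o Y\to W'\o Y$ are exactly those given by elements of
\begin{equation}\label{invariants}
(\Hom_\C(W,W')\o U)^{\g}.
\end{equation}
Indeed, let $J\subset Z$ be an ideal of finite codimension annihilating $Y$.
The value of a morphism of functors at $U/JU$ commutes with right
multiplications, so it is given by an invariant of $\Hom_\C(W,W')\o U/JU$.
This invariant lifts to (\ref{invariants}) by complete reducibility, and it
gives the value at $Y$ by naturality with respect to the maps $U/JU\to Y$.

A module $L$ is \emph{Kostant positive} if $U$ maps onto the algebra of
$\mathrm{ad}\,\g$-finite linear endomorphisms of $L$. Verma modules are
Kostant positive [Jo]. We have $\Hom_\g(W,\End_\C L)=\Hom_\g(W\o L,L)$, so a
simple module $L$ is Kostant positive if and only if all maps $\theta L\to L$
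are natural. By adjunction this holds if and only if all maps
$\theta L\to\theta'L$ are natural. In particular, translation equivalences
preserve Kostant positivity. The next lemma is known, see
[KMM, Proposition 8.14].

\begin{lemma}\label{local}
Let $L$ be simple and Kostant positive. As $\theta$ runs over the
indecomposable projective functors, the nonzero modules $\theta L$ are
indecomposable and pairwise non-isomorphic.
\end{lemma}

\emph{Proof: } By (P2), the natural endomorphisms of $\theta L\ne0$ form a
local algebra, and by assumption there are no others. Mutually inverse
isomorphisms between $\theta L$ and $\theta'L$ come from morphisms
$\theta\to\theta'\to\theta$. The composition is not nilpotent on $\theta L$,
so by (P2) it is invertible on $\theta\Delta$. Hence
$\theta\Delta\cong\theta'\Delta$ and $\theta\cong\theta'$. $\square$

\subsubsection{Functors $\E$ and $\F$}

Fix $N$ and let $\CC=\CC_{n,N}$ be the sum of the blocks with entries in
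$\{1,\dots,N\}$. The \emph{content} of such a block is the list of
multiplicities of $1,\dots,N$. For $1\le i<N$, let $\E_i$ be the component of
$V\o-$ which replaces one entry $i+1$ of the block by $i$. Let $\F_i$ be its
two-sided adjoint, a component of $V^*\o-$. Put $\E=\oplus_i\E_i$ and
$\F=\oplus_i\F_i$. The classes of Verma modules identify $\C\o K(\CC)$ with
the $\gl_N$-module $(\C^N)^{\o n}$. Contents become weights, and $\E_i,\F_i$
induce the Chevalley generators $e_i,f_i$ (see [CR, Section 7.4]).

The \emph{depth} of a nonzero $Y\in\CC$ is the largest $d$ with $\E^dY\ne0$.

\begin{lemma}\label{straighten}
\begin{enumerate}
\item If $\E^{d}Y=0$, then $\E^{d+1}\F Y=0$.
\item A projective functor $\theta$ between two blocks of $\CC$ with the same
sum of entries is a direct summand of a finite sum of functors $\F^l\E^l$,
$l\ge0$.
\end{enumerate}
\end{lemma}

\emph{Proof: } For the first part take $Y$ in one block and move $f_i$ to the
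left in $e_{i_0}\cdots e_{i_d}f_i[Y]$. Every resulting term applies at least
$d$ generators $e_j$ to $[Y]$, so it vanishes.

For the second part, (P1), Schur-Weyl duality and the triangular decomposition
of $U(\gl_N)$ express $[\theta]$ as a rational combination of operators
$f_{j_1}\cdots f_{j_l}e_{i_1}\cdots e_{i_l}$. Clear denominators, move the
negative terms to the side of $[\theta]$, and apply (P1) again. $\square$

\subsection{Degenerate affine Hecke algebras}

\subsubsection{The algebra $H_d$ and its modules}

The algebra $H_d=\C[S_d]\o\C[x_1,\dots,x_d]$ has relations
$x_{j+1}=s_jx_js_j+s_j$ and $s_jx_l=x_ls_j$ for $l\ne j,j+1$. Its center
consists of the symmetric polynomials. In the subalgebra
$H_{d-l}\o H_l\subset H_d$ the second factor uses the last $l$ indices.
Induction from such subalgebras is written $M\circ M'$.

For a finite-dimensional module $M$ and a word $\bi=(i_1,\dots,i_d)$, let
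$M_\bi$ be the generalized eigenspace of $(x_1,\dots,x_d)$ with eigenvalue
$\bi$. We call $\bi$ a word of $M$ if $M_\bi\ne0$. The following facts are in
[Kl, Chapters 3--5].
\begin{itemize}
\item[(H1)] The functions $\bi\mapsto\dim M_\bi$ of the simple modules are
linearly independent. The function of $M\circ M'$ is the shuffle product of
those of $M$ and $M'$.
\item[(H2)] There is a unique simple module having the word $i^d$, the Kato
module. Its restriction to $S_d$ is the regular representation.
\item[(H3)] Let $M_j$ be $H_{d_j}$-modules and $d=\sum d_j$. The restriction
of $M_1\circ\dots\circ M_r$ to $H_l\o H_{d-l}$ has a filtration indexed by the
tuples $p$ with $0\le p_j\le d_j$ and $\sum p_j=l$. The subquotient for $p$ is
induced from the module $M_1\o\dots\o M_r$ over
$(\o_jH_{p_j})\o(\o_jH_{d_j-p_j})$.
\item[(H4)] Let $M$ be simple, and let $m\ge1$ be maximal such that a word of
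$M$ begins with $i^m$. Let $M'$ be the generalized $i$-eigenspace of $x_1$.
The largest Jordan block of $x_1$ on $M'$ has size $m$. As an
$H_{d-1}$-module, $M'$ has a composition factor of multiplicity $m$, and no
other composition factor has a word beginning with $i^{m-1}$.
\end{itemize}
Here (H3) is the Mackey theorem. Statement (H4) is [Kl, Theorem 5.5.1],
transported by the automorphism $x_j\mapsto x_{d+1-j}$,
$s_j\mapsto-s_{d-j}$.

\subsubsection{Characters}

We regard characters as functions on a unipotent group, in the spirit of
[LNT]. Let $G\subset GL_N$ be the upper unitriangular group and
$g_i(t)=1+te_i$. For $\varphi\in\C[G]$ and a word $\bi$ in the letters
$1,\dots,N-1$, let $\langle\bi,\varphi\rangle$ be the coefficient of
$t_1\cdots t_d$ in $\varphi(g_{i_1}(t_1)\cdots g_{i_d}(t_d))$. These numbers
determine $\varphi$. We say that $M$ \emph{has character} $\varphi=\ch M$ if
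all its words are in these letters and $\dim M_\bi=\langle\bi,\varphi\rangle$
for all $\bi$, where $M_\bi=0$ for words of the wrong length. By (H1),
$\ch(M\circ M')=\ch M\cdot\ch M'$. For any indices $i_1,\dots,i_l$ we have
\begin{equation}\label{positive}
(\ch M)(g_{i_1}(t_1)\cdots g_{i_l}(t_l))\in\Z_{\ge0}[t_1,\dots,t_l].
\end{equation}
Indeed, the coefficient of $\prod t_j^{k_j}$ is
$\dim M_{(i_1^{k_1},\dots,i_l^{k_l})}/\prod k_j!$, which is an integer by
(H2).

Let $\nu$ be a partition with at most $N$ parts, $V(\nu)$ the corresponding
simple $GL_N$-module, and $v^*_\nu$ the coordinate of the highest weight
vector. Denote by $\A_\nu\subset\C[G]$ the space of functions
$u\mapsto\langle v_\nu^*,uv\rangle$, $v\in V(\nu)$. For a fundamental weight
$\omega_i$ it is spanned by the $i\times i$ minors in the first $i$ rows, and
$\A_\nu\A_\mu$ spans $\A_{\nu+\mu}$. The standard presentation of $V(\nu)$
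shows that
\begin{equation}\label{member}
\varphi\in\A_\nu\iff\langle\bi,\varphi\rangle=0\ \text{ whenever $\bi$ begins
with } i^{\,\nu_i-\nu_{i+1}+1}\text{ for some }i.
\end{equation}

\subsection{The Hecke module of a simple highest weight module}

\subsubsection{Endomorphisms of translations}

Number the factors of $V^{\o d}\o Y$ by $1,\dots,d+1$ from the left, and let
$\Omega=\sum E_{ab}\o E_{ba}\in\g\o\g$. The algebra $H_d$ acts on
$V^{\o d}\o Y$, with $S_d$ permuting the copies of $V$ and
$x_j=-\sum_{l>j}\Omega_{jl}$. For $Y\in\CC$, the generalized eigenspace with
eigenvalue $(i_1,\dots,i_d)$ is $\E_{i_1}\cdots\E_{i_d}Y$ ([AS],
[CR, Section 7.4]). Thus $H_d$ acts on the functor $\E^d$. Let
$\eta:Y\to\E^d\F^dY$ be the unit of adjunction.

\begin{lemma}\label{fft}
\begin{enumerate}
\item If $L\in\CC$ is simple, the algebra of natural endomorphisms of $\E^dL$
is the image of $H_d$.
\item If $\E Y=0$, then $\E^d\F^dY=H_d\,\eta(Y)$.
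\end{enumerate}
\end{lemma}

\emph{Proof: } The associated graded space of $(\End(V^{\o d})\o U)^\g$
consists of the equivariant polynomial maps $\g\to\End(V^{\o d})$. By the first
fundamental theorem of invariant theory it is spanned by the maps
\[ X\mapsto q(X)\,w\,(X^{b_1}\o\dots\o X^{b_d}), \]
with $w\in S_d$ and $q$ invariant. Up to sign, this is the leading term of the
operator $wx_1^{b_1}\cdots x_d^{b_d}z$, where $z\in Z$ has symbol $q$ and acts
on $Y$. By induction on the degree, the natural endomorphisms of
$V^{\o d}\o Y$ are spanned by the $hz$, with $h\in H_d$ and $z\in Z$. This
gives the first part.

The same computation of leading terms shows that the natural maps
$Y\to V^{\o d}\o V^{*\o d}\o Y$ are spanned by the
$h\circ\mathrm{coev}\circ z$. Projecting to $\E^d\F^dY$, we see that the image
of every natural map $Y\to\E^d\F^dY$ lies in $H_d\,\eta(Y)$. By
Lemma~\ref{straighten}, $\E^d\F^d$ is a summand of a sum of functors
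$\F^l\E^l$. Those with $l>0$ annihilate $Y$, so these images span
$\E^d\F^dY$. $\square$

\begin{prop}\label{dictionary}
Let $L\in\CC$ be simple of depth $d$.
\begin{enumerate}
\item $\E^dL\cong S(L)\o M(L)$, where $S(L)\in\CC$ is simple, $\E S(L)=0$, and
$M(L)$ is a simple $H_d$-module. The pair $(S(L),M(L))$ determines $L$.
\item For $0\le l\le d$ there is an algebra isomorphism
\[ \End_\g(\E^lL)\cong\End_{H_{d-l}}(M(L)), \]
compatible with the maps from $H_l$ to both sides.
\end{enumerate}
\end{prop}

\emph{Proof: } For any $c\ge0$, regard $\E^c$ as a functor from $\CC$ to the
category of objects of $\CC$ with an action of $H_c$. It has a left adjoint
$\Phi$. Namely, $\Phi Y$ is the largest quotient of $\F^cY$ on which the
operators of $H_c$ coming from $Y$ agree with those coming from $\F^c$ by
adjunction.

If $\E Y=0$, the unit $Y\to\E^c\Phi Y$ is surjective. Indeed, its image is
$H_c$-stable, and by Lemma~\ref{fft} it generates the quotient $\E^c\Phi Y$ of
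$\E^c\F^cY$ over $H_c$.

Take $c=d$, and let $Y$ be a simple $U\o H_d$-submodule of $\E^dL$. It has the
form $S\o M$ with both factors simple, and $\E Y=0$. The map $\Phi Y\to L$ is
nonzero, hence onto. The inclusion of $Y$ in $\E^dL$ is then a composition of
surjections $Y\to\E^d\Phi Y\to\E^dL$. Thus $\E^dL=S\o M$.

Call $X\in\CC$ \emph{$c$-pure} if $\E^{c+1}X=0$ and $\E^c$ annihilates no
nonzero submodule or quotient of $X$. Let $X,X'$ be $c$-pure, and let
$\alpha:\Phi\E^cX\to X$ be the counit. The map $\E^c\alpha$ is left inverse to
a surjective unit, so it is an isomorphism. Hence $\E^c$ annihilates the
kernel and the cokernel of $\alpha$. By purity $\alpha$ is onto, and every map
$\Phi\E^cX\to X'$ factors through $\alpha$. Therefore $\E^c$ induces a
bijection
\begin{equation}\label{ff}
\Hom_\g(X,X')\cong\Hom_{U\o H_c}(\E^cX,\E^cX').
\end{equation}
Simple modules of depth $d$ are $d$-pure, so $\E^dL$ determines $L$.

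If $X$ is a nonzero submodule or quotient of $\E^lL$, then by adjunction $L$
is a quotient or a submodule of $\F^lX$. By Lemma~\ref{straighten}, $X$ has
depth at least $d-l$. So $\E^lL$ is $(d-l)$-pure, and (\ref{ff}) gives the
second part. $\square$

\begin{prop}\label{kostant}
A simple module $L\in\CC$ of depth $d$ is Kostant positive if and only if
$H_l\to\End_{H_{d-l}}(M(L))$ is surjective for all $0\le l\le d$. In
particular, Kostant positivity depends only on $M(L)$, and not on $n$ or
$S(L)$.
\end{prop}

\emph{Proof: } By Lemma~\ref{straighten}, $L$ is Kostant positive if and only
if all maps $\F^l\E^lL\to L$ are natural. By adjunction, this means that all
endomorphisms of all $\E^lL$ are natural. Now apply Lemma~\ref{fft} and
Proposition~\ref{dictionary}. $\square$

\subsubsection{Which Hecke modules occur}

\begin{prop}\label{occur}
\begin{enumerate}
\item If $S(L)$ has content $\nu$, then $\nu$ is a partition and $M(L)$ has a
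character in $\A_\nu$.
\item For each partition $\nu$ of $n$ with at most $N$ parts there is a simple
$S\in\CC$ of content $\nu$ with $\E S=0$.
\item Fix such an $S$, and let $M$ be an $H_d$-module with a character in
$\A_\nu$. Every composition factor of $M$ is of the form $M(L)$, where
$S(L)=S$ and $L$ is a composition factor of $\F^dS$. In particular, every
composition factor of $M$ has a character in $\A_\nu$.
\end{enumerate}
\end{prop}

\emph{Proof: } Write $e_\bi=e_{i_1}\cdots e_{i_d}$. For $L$ of depth $d$ we
have
\begin{equation}\label{words}
e_\bi[L]=\dim M(L)_\bi\,[S(L)].
\end{equation}
The class $[S(L)]$ is a highest weight vector, so it generates a copy of
$V(\nu)$. Projecting $[L]$ equivariantly to this copy proves the first part.

By Schur-Weyl duality there is a highest weight vector $\sum c_L[L]$ of weight
$\nu$. Let $d$ be the largest depth of an $L$ with $c_L\ne0$. If $d>0$,
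applying all $e_\bi$ of length $d$ and using (\ref{words}) contradicts (H1),
because the pairs $(S(L),M(L))$ are distinct. So $d=0$, which proves the
second part.

For the third part, identify $V(\nu)$ with the submodule generated by $[S]$.
There is a vector $v$, a linear combination of the
$f_{j_1}\cdots f_{j_d}[S]$, such that $e_\bi v=\dim M_\bi\,[S]$ for all $\bi$
of length $d$. Write $v=\sum c_L[L]$, where the $L$ are composition factors of
$\F^dS$. They have depth at most $d$ by Lemma~\ref{straighten}. By
(\ref{words}), $\dim M_\bi=\sum c_L\dim M(L)_\bi$, the sum being over those
$L$ of depth $d$ for which $S(L)=S$. Apply (H1). $\square$

\section{Singular categories}\label{sing}

\subsection{Blocks with at most three distinct entries}

\begin{theorem}\label{three}
Let $L$ be a simple module in an integral block of $\O(\gl_n)$ with at most
three distinct entries. Then $L$ is Kostant positive. As $\theta$ runs over
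the indecomposable projective functors on this block, with arbitrary target,
the nonzero modules $\theta L$ are indecomposable and pairwise non-isomorphic.
\end{theorem}

\emph{Proof: } By Lemma~\ref{local} it is enough to prove the first assertion.
After a translation equivalence, $L\in\CC_{n,3}$. We use induction on the
depth $d$ of $L$, for all $n$ at once. The case $d=0$ is immediate from
Proposition~\ref{kostant}.

Let $P_1,P_2,P_{12},P_{21}$ be the one-dimensional modules with words $(1)$,
$(2)$, $(1,2)$, $(2,1)$. In terms of the matrix entries of $u\in G$, their
characters are
\[ u_{12}\in\A_{\omega_1},\quad u_{23}\in\A_{\omega_2},\quad
u_{13}\in\A_{\omega_1},\quad u_{12}u_{23}-u_{13}\in\A_{\omega_2}. \]
These functions generate $\C[G]$, and the product of the first two is the sum
of the last two. Hence $\C[G]$ is spanned by the characters of the modules
\[ P=P_{12}^{\circ p}\circ P_{21}^{\circ q}\circ P_i^{\circ s},\qquad
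p,q,s\ge0,\quad i\in\{1,2\}. \]
By (H1), $M(L)$ is a composition factor of one such $P$, and $d=2p+2q+s$.

Suppose that $p=q=0$. Then $M(L)$ is a Kato module. The condition in
Proposition~\ref{kostant} is unchanged when a constant is added to all $x_j$,
so we may take $i=1$. Then $M(L)=M(\Delta(2^d))$, where $\Delta(2^d)$ is a
simple Verma module over $\gl_d$. Verma modules are Kostant positive, hence so
is $L$.

Suppose that $p+q>0$. We have $\ch P\in\A_\nu$, where $\nu$ is a sum of
$p+q+s$ weights from $\{\omega_1,\omega_2\}$. By Proposition~\ref{occur},
$M(L)=M(L')$ for a composition factor $L'$ of $\F^dS$, where $S\in\CC_{n',3}$,
$n'=|\nu|$, and $[S]$ is a highest weight vector of weight $\nu$. The highest
and lowest weights of $V(\nu)$ differ by a sum of $2(p+q+s)=d+s$ simple roots.
Hence $\F^{d+s+1}S=0$, and so $\F^{s+1}L'=0$.

Twist $L'$ by the automorphism
\[ E_{ab}\mapsto-E_{n'+1-b,\,n'+1-a}+(n'-3)\delta_{ab} \]
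of $U(\gl_{n'})$. This twist sends $L(a_1,\dots,a_{n'})$ to
$L(4-a_{n'},\dots,4-a_1)$, exchanges $\E$ and $\F$, and preserves Kostant
positivity. The twisted module has depth at most $s<d$, so it is Kostant
positive by induction. Therefore $L'$ is Kostant positive, and by
Proposition~\ref{kostant} so is $L$. $\square$

\medskip
\emph{Remark: } The theorem applies to all the functors of [BFK, Theorem 4].
For divided powers of the generators of $\fsl_2$, indecomposability of
$\theta L$ is due to [CR]. A comparison of Kostant's problem between different
ranks, for regular blocks, appears in [Ka]. With four distinct entries Kostant
positivity fails already for $\gl_4$, see [MS]. We show next that
indecomposability fails as well.

\subsection{Decomposable translations of simple modules}

\begin{theorem}\label{main}
Let $r,m\ge2$, $k=rm$ and $n=2k$, and let
\[ L=L(r^m,\dots,2^m,1^m,\ (2r)^m,\dots,(r+1)^m). \]
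There is an indecomposable projective functor $\theta$, from the block of $L$
to the block of content $(k,k-r,r)$, such that
\[ \End_\g(\theta L)\cong\End_{\C[y_1,\dots,y_r]^{S_r}}
\big(\C[y_1,\dots,y_r]/(y_1^m,\dots,y_r^m)\big). \]
The module $\theta L$ has the decomposition (\ref{decomp}). In particular, for
$r=m=2$ the $\gl_8$-module $\theta L(2,2,1,1,4,4,3,3)$ is a direct sum of two
non-isomorphic indecomposable modules.
\end{theorem}

The proof occupies the rest of this section. We first determine $M(L)$, and
then isolate one term in the Mackey filtration of its restriction. From now on
$N=2r$.

\subsubsection{Products of Specht modules}

For $1\le j\le r$, let $X_j$ be the Specht module of $S_{N-2}$ of shape
$(N-1-j,\,j-1)$, made into an $H_{N-2}$-module by $x_1\mapsto2$. Its words are
the content sequences of the standard tableaux, shifted by $2$. These are also
the sequences $\bi$ for which $e_\bi$ takes $v_j\wedge v_{N+1-j}$ to
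$v_1\wedge v_2$ in $\Lambda^2\C^N$. So $\ch X_j$ is the minor $\xi_j$ in rows
$1,2$ and columns $j,N+1-j$. Let $\zeta_j$ be the minor in rows $1,3$ and the
same columns. Put
\[ M_j=X_j^{\circ m},\qquad M=M_1\circ\dots\circ M_r,\qquad d=k(N-2). \]
Then $M$ is an $H_d$-module with $\ch M=\prod_j\xi_j^m\in\A_{k\omega_2}$.

Passing to the generalized $2$-eigenspace of $x_1$ and forgetting the first
index acts on characters by the derivation
$(\partial\varphi)(u)=\frac{d}{dt}\varphi(g_2(t)u)|_{t=0}$. We have
\begin{equation}\label{derivation}
\partial\xi_j=\zeta_j,\qquad\partial\zeta_j=0,\qquad
\zeta_j\in\A_{\omega_1+\omega_3}.
\end{equation}
The last assertion holds because $u_{1a}\in\A_{\omega_1}$, while $u_{3b}$ is
the minor in rows $1,2,3$ and columns $1,2,b$.

We evaluate characters on a product of elementary matrices, as in the theory of
total positivity [BFZ]. Take variables $h_1,\dots,h_{N-1}$ and
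$c_2,\dots,c_{N-1}$, and set
\[ t_{1,i}=1,\qquad t_{2,i}=\frac{h_i}{h_{i-1}},\qquad
t_{3,i}=\frac{h_ic_i}{h_{i-1}c_{i-1}}. \]
Let $\gamma_l=g_l(t_{l,l})g_{l+1}(t_{l,l+1})\cdots g_{N-1}(t_{l,N-1})$ and
$\gamma=\gamma_3\gamma_2\gamma_1$. For $l\le a\le b$ the $(a,b)$ entry of
$\gamma_l$ is $t_{l,a}\cdots t_{l,b-1}$. So the first three entries in column
$b$ of $\gamma$ are
\[ 1,\qquad\frac1{h_1}\sum_{i<b}h_i,\qquad
\frac1{h_2c_2}\sum_{i<b}h_i(c_2+\dots+c_i), \]
where the inner sum is empty for $i=1$. Consequently
\begin{equation}\label{chart}
\xi_j(\gamma)=\frac1{h_1}\sum_{i=j}^{N-j}h_i,\qquad
\zeta_j(\gamma)=\frac1{h_2c_2}\sum_{i=j}^{N-j}h_i(c_2+\dots+c_i).
\end{equation}
By (\ref{positive}), the value at $\gamma$ of any character is a Laurent
polynomial with nonnegative integer coefficients.

Irreducibility of products like $M$ is the subject of [LNT]. In our case it
can be checked directly.

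\begin{lemma}\label{simple}
The module $M$ is simple, and hence so is each $M_j$.
\end{lemma}

\emph{Proof: } By Proposition~\ref{occur}, each composition factor of $M$ has
a character $\varphi\in\A_{k\omega_2}$. Since its words have the same letters
as those of $M$, $\varphi$ is a combination of products of $k$ minors in rows
$1,2$, in which every column occurs $m$ times. Evaluate this combination on
the $2\times N$ matrix with columns $(1,z_b)$. We get a translation invariant
polynomial $f(z_1,\dots,z_N)$, of degree at most $m$ in each variable, which
determines $\varphi$ by homogeneity. In the variables $h_i=z_{i+1}-z_i$ we
have $f=h_1^k\varphi(\gamma)$. By positivity, every monomial of $f$ occurs in
\[ f_M=\prod_{j=1}^r(h_j+\dots+h_{N-j})^m=\prod_{j=1}^r(z_{N+1-j}-z_j)^m. \]
So every monomial of $f$ has degree at least $m(r-j+1)$ in
$h_j,\dots,h_{N-j}$.

We show by descending induction on $j$ that
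$f=f_j\prod_{l>j}(z_{N+1-l}-z_l)^m$, where $f_j$ does not involve
$z_{j+1},\dots,z_{N-j}$. For $j=r$ this is vacuous. Assume it for some
$j\ge1$. The product over $l>j$ is homogeneous of degree $m(r-j)$ in
$h_j,\dots,h_{N-j}$, so every monomial of $f_j$ has degree at least $m$ in
these variables. But $f_j$ depends on them only through their sum
$z_{N+1-j}-z_j$. Hence $f_j$ is divisible by the $m$-th power of this sum. By
the degree bound, the quotient $f_{j-1}$ involves neither $z_j$ nor
$z_{N+1-j}$.

Thus $f=f_0f_M$ with $f_0$ a nonzero constant. This constant is the
coefficient of $h_1^m\cdots h_r^m$ in $f$, so it is a positive integer. The
composition factor is therefore all of $M$. $\square$

\begin{lemma}\label{identify}
The module $L$ of Theorem~\ref{main} satisfies $M(L)\cong M$ and
$S(L)=L(1^k,2^k)$.
\end{lemma}

\emph{Proof: } Put $S=L(1^k,2^k)$. By [BFK, Proposition 5], its class is the
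$\fsl_2$-invariant tensor given by $k$ nested arcs. So $\E S=0$.
Proposition~\ref{occur} gives a simple module $L'$ with $S(L')=S$ and
$M(L')\cong M$. Its content is $(m,\dots,m)$, since each column occurs $m$
times in $\ch M$.

Let $T$ be the translation functor which relabels $1,\dots,r$ as $1$ and
$r+1,\dots,2r$ as $2$. Let $u\in G$ have $u_{1b}=1$ for $b\le r$, $u_{2b}=1$
for $b>r$, and zeros elsewhere off the diagonal. On tensors of weight
$(m,\dots,m)$, the map induced by $T$ is the action of $u$ followed by the
projection to weight $(k,k,0,\dots,0)$. By (\ref{words}),
\[ [TL']=(\ch M)(u)\,[S]=[S], \]
because $\xi_j(u)=1$ for all $j$. The only simple module in this block that
$T$ sends to $S$ is $L$. $\square$

\subsubsection{Computation of a multiplicity space}

Every word of $M_j$ begins with $2$. Let $M_j'$ be the restriction of $M_j$ to
the Hecke algebra on all indices but the first. The operator $y_j=x_1-2$ on
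$M_j$ is a nilpotent endomorphism of $M_j'$.

\begin{lemma}\label{free}
$M_j'$ is free over $\C[y_j]/(y_j^m)$. It has $m$ composition factors, all
isomorphic to a module $D_j$ with $\ch D_j=\xi_j^{m-1}\zeta_j$.
\end{lemma}

\emph{Proof: } The longest initial string of letters $2$ in a word of $M_j$
has length $m$. By Lemma~\ref{simple} and (H4), $y_j^m=0\ne y_j^{m-1}$, and
$M_j'$ has a composition factor $D_j$ of multiplicity $m$. No other
composition factor has a word beginning with $2^{m-1}$. By
(\ref{derivation}),
\[ \ch M_j'=m\xi_j^{m-1}\zeta_j\in\A_{\omega_1+(m-1)\omega_2+\omega_3}. \]
By Proposition~\ref{occur} and (\ref{member}), any other composition factor
would have a character in $\A_\kappa$, where
$\kappa=\omega_1+(m-2)\omega_2+\omega_3=(m,m-1,1)$. Now $\kappa$ is
$m\omega_2$ minus the second simple root, and the words of $M_j'$ are those of
$M_j$ with one letter $2$ removed. So this character would come from a nonzero
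vector of $V(\kappa)$ having the weight of $(v_j\wedge v_{N+1-j})^{\o m}$.
That weight is conjugate to $(m,m,0,\dots,0)$ and does not occur in
$V(\kappa)$.

Thus $M_j'$ has length $m$, with all factors isomorphic to $D_j$. The $m$
quotients $y_j^lM_j'/y_j^{l+1}M_j'$, $0\le l<m$, are nonzero, so each of them
is $D_j$. Their dimensions being equal, all Jordan blocks of $y_j$ have size
$m$. $\square$

\medskip
Put $A=\C[y_1,\dots,y_r]/(y_1^m,\dots,y_r^m)$, and let $\C[x_1,\dots,x_r]$ act
on $A$ by $x_j=y_j+2$. We regard $M$ as a module over $H_r\o H_{d-r}$ and
denote by $B$ the image of $H_{d-r}$ in $\End_\C(M)$.

\begin{prop}\label{multiplicity}
There is a simple $B$-module $D$ such that, for every primitive idempotent
$\pi\in B$ with $\pi D\ne0$, we have an isomorphism of $H_r$-modules
\[ \pi M\cong H_r\o_{\C[x_1,\dots,x_r]}A. \]
\end{prop}

\emph{Proof: } Apply (H3) with $l=r$. In the subquotient indexed by $p$, let
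$Q_p$ be the direct summand on which $x_1,\dots,x_r$ have only the eigenvalue
$2$. By (\ref{derivation}), $Q_p=0$ if some $p_j>m$. Otherwise its character
as an $H_{d-r}$-module is a positive multiple of
\[ \psi_p=\prod_{j=1}^r\xi_j^{m-p_j}\zeta_j^{p_j}
\in\A_{r\omega_1+(k-r)\omega_2+r\omega_3}. \]
By Proposition~\ref{occur}, all its composition factors have characters. Write
$\mathbf 1=(1,\dots,1)$. We claim that the coefficient of the monomial
\[ \mu=\prod_{j=1}^rh_j^{m-1}h_{N-j}c_{N-j} \]
in the polynomial $h_1^{k-r}(h_2c_2)^r\psi_p(\gamma)$ is $1$ for
$p=\mathbf 1$, and $0$ for all other $p$.

Expand the product by (\ref{chart}). Each of its $k$ factors contributes one
variable $h_i$, and a factor $\zeta_j$ also contributes one variable $c_l$
with $l\le i$. The variables $h_1,h_{N-1}$ occur only in the $m$ factors with
$j=1$, and $\mu$ has degree $m$ in them. So these factors must contribute
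exactly $h_1^{m-1}h_{N-1}$. Continuing with $j=2,\dots,r$, we see that the
factors with index $j$ must contribute exactly $h_j^{m-1}h_{N-j}$.

Next, $c_{N-1}$ can only come from the factor that contributes $h_{N-1}$. That
factor is now used, so $c_{N-2}$ must come from a factor that contributes
$h_{N-2}$, and so on down to $c_r$. Hence $c_{N-j}$ comes from a factor
$\zeta_j$ for every $j$, which forces $p=\mathbf 1$. For $p=\mathbf 1$ there
is exactly one choice: $\zeta_j$ contributes $h_{N-j}c_{N-j}$ and every
$\xi_j$ contributes $h_j$. The claim follows.

By Lemma~\ref{free}, $\psi_{\mathbf 1}$ is the character of
$D_1\circ\dots\circ D_r$. By (\ref{positive}), exactly one composition factor
$D$ of this module contributes to the coefficient of $\mu$, and it has
multiplicity one. By the claim and (\ref{positive}), $D$ does not occur in
$Q_p$ for $p\ne\mathbf 1$. Nor does it occur in the summands complementary to
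the $Q_p$, where $x_{r+1},\dots,x_d$ have a different multiset of eigenvalues.

For $p=\mathbf 1$, (H3) gives
\[ Q_{\mathbf 1}=H_r\o_{\C[x_1,\dots,x_r]}W,\qquad
W=M_1'\circ\dots\circ M_r', \]
where $x_j-2$ acts on $W$ through the endomorphism $y_j$ of $M_j'$. By
Lemma~\ref{free}, $[W:D]=m^r$. In particular $D$ is a $B$-module. As an
$A$-module, $W$ is a direct sum of copies of $M_1'\o\dots\o M_r'$, so it is
free.

For $\pi$ as in the statement and any finite-dimensional $B$-module $Y$ we
have $\dim\pi Y=[Y:D]$. Therefore
\[ \pi M\cong\pi Q_{\mathbf 1}=H_r\o_{\C[x_1,\dots,x_r]}\pi W. \]
The $A$-module $\pi W$ is a direct summand of a free module over a local ring,
hence free. Its dimension is $m^r=\dim A$, so $\pi W\cong A$. $\square$

\subsubsection{Proof of Theorem~\ref{main}}

By Lemma~\ref{identify} and Proposition~\ref{dictionary},
$\End_\g(\E^{d-r}L)=\End_{H_r}(M)$. By Lemma~\ref{fft}, $B$ is the subalgebra
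of natural endomorphisms. Decompose $\E^{d-r}$, on the block of $L$, into
indecomposable projective functors. The corresponding projectors give
idempotents in $B$ with sum $1$. If $\pi$ is the idempotent of a summand
$\theta$, then $\pi B\pi$ is the algebra of natural endomorphisms of
$\theta L$, which is local or zero by (P2). So each of these idempotents is
primitive or zero.

Choose a summand $\theta$ whose idempotent $\pi$ does not annihilate $D$. By
Proposition~\ref{multiplicity},
\[ \End_\g(\theta L)=\End_{H_r}(\pi M)\cong
\End_{H_r}(H_r\o_{\C[x_1,\dots,x_r]}A). \]
Also $\E_2^r\theta L=S(L)\o\pi M\ne0$, so the target of $\theta$ has content
$(k,k-r,r)$.

Let $\Lambda=\C[y_1,\dots,y_r]^{S_r}$ be the center of $H_r$, and let
$\sigma\in\C[S_r]$ be the symmetrizing idempotent, so that
$\sigma H_r\sigma=\Lambda\sigma$. By (H2), the image of $H_r$ in
$\End_\C(\pi M)$ has a single simple module, and $\sigma$ does not annihilate
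it. Thus multiplication by $\sigma$ is a Morita equivalence for this image. It
takes $\pi M\cong\C[S_r]\o A$ to the $\Lambda$-module $A$. We conclude that
$\End_\g(\theta L)\cong\End_\Lambda(A)$.

It remains to find the semisimple quotient of this algebra. The argument is
the usual one for the centralizer of a principal nilpotent element, compare
[Gi]. Write $A=(\C^m)^{\o r}$ with $\C^m=\C[y]/(y^m)$, and let $\fsl_m$ act on
this tensor power. The power sum $y_1^l+\dots+y_r^l$ acts as the element
$y^l\in\fsl_m$. So $\End_\Lambda(A)$ is the commutant of
$y,y^2,\dots,y^{m-1}\in\fsl_m$.

Include $y$ in an $\fsl_2$-triple $(y,y_0,y_-)$. The commutant is graded by
the eigenvalues of $\mathrm{ad}\,y_0$. It is annihilated by $\mathrm{ad}\,y$,
so the degrees are nonnegative and the elements of degree zero commute with
$y_-$. The $y^l$ are the highest weight vectors of all irreducible
$\fsl_2$-summands of $\fsl_m$. Hence the part of degree zero is
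$\End_{\fsl_m}((\C^m)^{\o r})$. By Schur-Weyl duality this is the product of
matrix algebras of sizes $f^\lambda$, over the partitions $\lambda$ of $r$
with at most $m$ parts. The part of positive degree is a nilpotent ideal.
Lifting idempotents gives (\ref{decomp}). $\square$

\section{Regular and parabolic categories}\label{reg}

\subsection{The principal block}

For $w\in S_n$, let $L_w$ be the simple module of highest weight $w\cdot0$.
Let $\theta_w$ be the indecomposable projective functor taking the dominant
Verma module of the principal block to the projective cover of $L_w$. Denote
by $\mathbf n(x,y)$ the number of indecomposable summands of $\theta_xL_y$,
counted with multiplicity. The Koszul-Ringel duality of [Ma, Theorem 16] gives
\begin{equation}\label{koszul}
\mathbf n(x,y)=\mathbf n(y^{-1}w_0,\,w_0x^{-1}),
\end{equation}
where $w_0$ is the longest element; see [CMZ, Section 3.1].

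\begin{theorem}\label{principal}
\begin{enumerate}
\item Let $r,m\ge2$ and $k=rm$, and let $y$ be the longest element of
$S_k\times S_k\subset S_{2k}$. There is an $x\in S_{2k}$ with
$\mathbf n(x,y)\ge\sum_\lambda f^\lambda$, the sum being as in
(\ref{decomp}). In particular, for $n=6r$ one can have
$\mathbf n(x,y)\ge3^r/(r+1)^3$.
\item The inequality $\mathbf n(x,y)\le1$ holds for all $x,y\in S_n$ if and
only if $n\le7$. The proportion of $y\in S_n$ for which it holds for all $x$
is at most $(1-1/8!)^{\lfloor n/8\rfloor}$.
\item For every $n$, we have $\mathbf n(x,y)\le1$ if $x$ has at most two left
ascents, or if $y$ has at most two right descents. In neither case can two be
replaced by three.
\end{enumerate}
\end{theorem}

\emph{Proof: } Take $\theta$ and $L$ from Theorem~\ref{main}. Let $T$ be the
translation from the principal block to the block of $L$, so that $TL_y=L$.
Let $T'$ be the translation from the target of $\theta$ to the principal
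block. The functor $T$ preserves dominant Verma modules, and $T'$ takes
indecomposable projective modules to indecomposable projective modules. By
(P2), $T'\theta T\cong\theta_x$ for some $x$, as in [CMZ, Section 3.4]. Since
$T'$ annihilates no nonzero module, $\theta_xL_y=T'\theta L$ has at least as
many summands as $\theta L$. For $m=3$ we have
$3^r=\sum_\lambda f^\lambda\dim V(\lambda)$, and these $GL_3$-modules satisfy
$\dim V(\lambda)\le(r+1)^3$. This proves the first part.

For $n\le7$ the inequality in the second part is the result of [CMZ] and [CM];
the case $n=7$ relies on computer calculations. By the first part it fails for
$n=8$ and $y=43218765$. Now let $x,y$ lie in a standard parabolic subgroup
$W'\subset S_n$, and let $z$ be shortest in $zW'$. By [CMZ, Corollary 43] (see
also [CM, Section 2]), $\theta_xL_{zy}$ is indecomposable or zero exactly when
the module $\theta_xL_y$ for the Levi subalgebra is. So the inequality fails
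for every permutation in which eight consecutive positions form the pattern
$43218765$. The patterns on $\lfloor n/8\rfloor$ disjoint intervals are
independent and uniformly distributed, which gives the bound.

Suppose that $x$ has at most two left ascents. Its left descents generate a
Young subgroup with at most three factors. By the classification of projective
functors [BG, Theorem 3.3], $\theta_x$ is the translation to a block with this
stabilizer, followed by an indecomposable projective functor. The translation
sends $L_y$ to a simple module or to zero, and Theorem~\ref{three} applies.
The left ascents of $y^{-1}w_0$ are the right descents of $y$, so the
assertion about $y$ follows from (\ref{koszul}). Finally, for $r=m=2$ the
functor $T'\theta T$ begins with translation to the block of content
$(2,2,2,2)$. The corresponding $x$ has at most three left ascents, and
$w_0x^{-1}$ has at most three right descents. Together with (\ref{koszul}),
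this shows that both bounds are sharp. $\square$

\subsection{Parabolic categories with three diagonal blocks}

Let $\O^{b_1,\dots,b_l}$ be the parabolic subcategory of the principal block
with Levi subalgebra $\gl_{b_1}\oplus\dots\oplus\gl_{b_l}$. For $l=2$ these
are the parabolic categories of [BFK]. In them every nonzero $\theta_xL_y$ has
a simple top, by [BS, Part II, Theorem 4.11]; see also [KoM, Section 4.3].

\begin{theorem}
Let $r,m\ge2$ and $k=rm$, and let $w=(k+1,\dots,2k,1,\dots,k)\in S_{2k}$ in
one-line notation. There is a simple module $L\in\O^{r,k-r,k}$ such that
$\theta_wL$ has at least $\sum_\lambda f^\lambda$ indecomposable summands, the
sum being as in (\ref{decomp}). In particular, the indecomposability
conjecture fails in $\O^{2,2,4}$.
\end{theorem}

\emph{Proof: } Take $x,y$ as in the proof of the first part of
Theorem~\ref{principal}. Then $y^{-1}w_0=w$, and by (\ref{koszul}) the module
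$L=L_{w_0x^{-1}}$ gives the required number of summands. The functor
$\theta_x$ ends with translation out of the block of content $(k,k-r,r)$, so
$x$ is longest in the coset $x(S_k\times S_{k-r}\times S_r)$. Hence
$w_0x^{-1}$ is shortest in $(S_r\times S_{k-r}\times S_k)w_0x^{-1}$. This says
that $L\in\O^{r,k-r,k}$. $\square$

\medskip
\emph{Remark: } We do not classify the blocks with four or more distinct
entries in which the indecomposability conjecture holds. Our results also
leave open K{\aa}hrstr\"om's conjecture [KMM, Conjecture 1.2], which predicts
that for an involution $y$ the module $L_y$ is Kostant positive as soon as the
nonzero $\theta_xL_y$ are pairwise non-isomorphic.

\begin{thebibliography}{KMM}

\bibitem[AS]{AS} T.~Arakawa, T.~Suzuki, Duality between $\fsl_n(\C)$ and the
degenerate affine Hecke algebra, J. Algebra 209 (1998).

\bibitem[BFZ]{BFZ} A.~Berenstein, S.~Fomin, A.~Zelevinsky, Parametrizations of
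canonical bases and totally positive matrices, Adv. Math. 122 (1996).

\bibitem[BFK]{BFK} J.~Bernstein, I.~Frenkel, M.~Khovanov, A categorification
of the Temperley-Lieb algebra and Schur quotients of $U(\fsl_2)$ via
projective and Zuckerman functors, Selecta Math. 5 (1999), 199--241.

\bibitem[BG]{BG} J.~Bernstein, S.~Gelfand, Tensor products of finite and
infinite dimensional representations of semisimple Lie algebras, Compositio
Math. 41 (1980).

\bibitem[BK]{BK} J.~Brundan, A.~Kleshchev, Schur-Weyl duality for higher
levels, Selecta Math. 14 (2008).

\bibitem[BS]{BS} J.~Brundan, C.~Stroppel, Highest weight categories arising
from Khovanov's diagram algebra. II, Transform. Groups 15 (2010); III,
Represent. Theory 15 (2011).

\bibitem[CR]{CR} J.~Chuang, R.~Rouquier, Derived equivalences for symmetric
groups and $\fsl_2$-categorification, Ann. of Math. 167 (2008).

\bibitem[CMZ]{CMZ} K.~Coulembier, V.~Mazorchuk, X.~Zhang, Indecomposable
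manipulations with simple modules in category $\O$, Math. Res. Lett. 26
(2019), arXiv:1709.00547.

\bibitem[CM]{CM} S.~Creedon, V.~Mazorchuk, Consecutive patterns, Kostant's
problem and type $A_6$, arXiv:2503.07809.

\bibitem[Gi]{Gi} V.~Ginzburg, Perverse sheaves on a loop group and Langlands'
duality, arXiv:alg-geom/9511007.

\bibitem[Hu]{Hu} J.~Humphreys, Representations of semisimple Lie algebras in
the BGG category $\O$, AMS, 2008.

\bibitem[Jo]{Jo} A.~Joseph, Kostant's problem, Goldie rank and the
Gelfand-Kirillov conjecture, Invent. Math. 56 (1980).

\bibitem[Ka]{Ka} J.~K{\aa}hrstr\"om, Kostant's problem and parabolic
subgroups, Glasgow Math. J. 52 (2010).

\bibitem[KiM]{KiM} T.~Kildetoft, V.~Mazorchuk, Parabolic projective functors
in type $A$, Adv. Math. 301 (2016), arXiv:1506.07008.

\bibitem[Kl]{Kl} A.~Kleshchev, Linear and projective representations of
symmetric groups, Cambridge University Press, 2005.

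\bibitem[KoM]{KoM} H.~Ko, V.~Mazorchuk, Addendum and corrigendum to: Some
homological properties of category $\O$, V, arXiv:2611.12892.

\bibitem[KMM]{KMM} H.~Ko, V.~Mazorchuk, R.~Mr\dj en, Some homological
properties of category $\O$, V, arXiv:2007.00342.

\bibitem[LNT]{LNT} B.~Leclerc, M.~Nazarov, J.-Y.~Thibon, Induced
representations of affine Hecke algebras and canonical bases of quantum
groups, Progr. Math. 210 (2003), 115--153.

\bibitem[Ma]{Ma} V.~Mazorchuk, Some homological properties of the category
$\O$, II, Represent. Theory 14 (2010), arXiv:0909.2729.

\bibitem[MS]{MS} V.~Mazorchuk, C.~Stroppel, Categorification of Wedderburn's
basis for $\C[S_n]$, Arch. Math. 91 (2008), arXiv:0708.3949.

\bibitem[Ro]{Ro} R.~Rouquier, 2-Kac-Moody algebras, arXiv:0812.5023.

\bibitem[St]{St} C.~Stroppel, Categorification of the Temperley-Lieb category,
tangles, and cobordisms via projective functors, Duke Math. J. 126 (2005).

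\end{thebibliography}

\end{document}
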